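# On the minimum number of branch vertices of spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *branch vertex* of a tree is a vertex of degree at least 3. Ozeki and Yamashita conjectured that a connected graph of order $n$ has a spanning tree with at most $k\ge 1$ branch vertices if any $k+3$ independent vertices have degree sum at least $n-k$. We prove this conjecture for every $k$ and all sufficiently large $n$. The bound is sharp, and it improves on the theorem of DeBiasio and Lo, which requires minimum degree $(\frac1{k+3}+o(1))n$. We also show that every connected graph of order $n$ and minimum degree $\delta\ge1$ has a spanning tree with fewer than $\frac{2n}{\delta}-1$ branch vertices.

## 1. Preliminaries

Graphs are finite and simple. We write $d(v)$ for the degree of $v$, $N(S)$ for the set of vertices with a neighbour in $S$, and $G[X,Y]$ for the bipartite subgraph between disjoint sets $X$ and $Y$. Let $z$ be a leaf of a tree that is not a path. The *base* of $z$ is the branch vertex nearest to $z$. The *leg* of $z$ is the path from $z$ to its base, with the base removed.

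**Definition 1.1.** For a connected graph $G$, let $\mathrm{ml}(G)$ and $\mathrm{br}(G)$ be the least number of leaves and of branch vertices, respectively, in a spanning tree of $G$.

**Definition 1.2.** A *path cover* of $G$ is a set of disjoint paths containing all vertices, and $\mu(G)$ is the least size of one. The least degree sum of $t$ independent vertices is denoted by $\sigma_t(G)$, and is infinite if there are no such vertices.

A tree with $\ell\ge2$ leaves has at most $\ell-2$ branch vertices, with equality exactly when its maximum degree is at most 3. We also need the following form of Ore's argument [8].

**Claim 1.3.** *Let $v,v'$ be endvertices of two different paths of a minimum path cover of $H$, or the two ends of a hamiltonian path of a non-hamiltonian graph $H$ of order at least 3. Then $v,v'$ are non-adjacent and $d(v)+d(v')\le |V(H)|-\mu(H)$.*

*Proof.* Orient the paths so that $v$ is first on its path and $v'$ is last on its path. Let $x_1\dots x_p$ be any of the paths. None of $vv'$, $vx_1$, $v'x_p$ is an edge, and for no $i$ are both $vx_{i+1}$ and $v'x_i$ edges, since otherwise we get a smaller cover or a hamiltonian cycle. So this path contributes at most $p-1$ to $d(v)+d(v')$. ∎

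## 2. Introduction

By Ore's theorem [8], a graph $G$ of order $n$ with $\sigma_2(G)\ge n-1$ has a hamiltonian path. Such a path is a spanning tree with two leaves and no branch vertex, which suggests two extensions. For leaves, Broersma and Tuinstra [1] proved the sharp result that $\sigma_2(G)\ge n-\ell+1$ implies $\mathrm{ml}(G)\le\ell$ for connected $G$ and $\ell\ge2$.

The problem for branch vertices, which comes from the design of optical networks, has been harder. Gargano, Hammar, Hell, Stacho, and Vaccaro [4] proved that a connected graph with $\sigma_3(G)\ge n-1$ has $\mathrm{br}(G)\le1$. They conjectured that minimum degree $\frac{n-1}{k+2}$ forces $\mathrm{br}(G)\le k$. Flandrin, Kaiser, Kužel, Li, and Ryjáček [3, Problem 11] asked whether $\sigma_{k+3}(G)\ge n+C$ is already enough, for a constant $C$. Ozeki and Yamashita [9, Conjecture 30] then proposed the exact bound.

**Conjecture 2.1** (Ozeki, Yamashita). *If $k\ge1$ and $G$ is a connected graph of order $n$ with $\sigma_{k+3}(G)\ge n-k$, then $\mathrm{br}(G)\le k$.*

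An analogue for claw-free graphs was settled by Gould and Shull [6]. For general graphs, the best result we know of is due to DeBiasio and Lo [2]: for fixed $k$, minimum degree $(\frac1{k+3}+o(1))n$ implies $\mathrm{br}(G)\le k$. To our knowledge, neither the exact minimum degree bound nor an asymptotic degree sum bound was known for any $k$.

Our use of path covers resembles that of Goedgebeur, Ozeki, Van Cleemput, and Wiener [5] for the minimum leaf number of cubic graphs. They build the tree from a path cover, re-routing paths so that they can be attached at an endvertex. We look for path covers whose paths can all be attached at an endvertex to the same few vertices. When no such cover exists, we find independent vertices of small degree sum.

Two further ingredients are adapted from [2]: the partition into parts without sparse cuts, and the greedy choice of branch vertices that gives the function $f$ of Lemma 4.5. The main new steps deal with vertices of small degree and with the cases of equality.

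## 3. Results and conjectures

### 3.1. Large graphs

**Theorem 3.1.** *For every $k\ge1$ there is $n_0$ such that every connected graph $G$ of order $n\ge n_0$ with $\sigma_{k+3}(G)\ge n-k$ satisfies $\mathrm{br}(G)\le k$.*

This answers the question of [3] for graphs of every order, with a constant depending on $k$.

**Corollary 3.2.** *For every $k\ge1$ there is $C_k$ such that every connected graph $G$ of order $n$ with $\sigma_{k+3}(G)\ge n+C_k$ satisfies $\mathrm{br}(G)\le k$.*

*Proof.* Let $C_k=(k+3)n_0$. If $n<n_0$, then $G$ has no $k+3$ independent vertices. When $\mathrm{ml}(G)\ge3$, the leaves of a spanning tree with fewest leaves are independent: otherwise add an edge between two leaves, and delete an edge of the resulting cycle at a branch vertex. Hence $\mathrm{ml}(G)\le k+2$. ∎

To see that Theorem 3.1 is sharp, let $t+b=k+3$ with $t\ge3$ and $0\le b\le t$. Take a path on $t-2$ vertices and glue $t$ blocks to it, so that deleting any path vertex leaves three components. Let $t-b$ blocks be copies of $K_{\delta+1}$. Let the other $b$ be copies of $K_{\delta,\delta+2}$, glued at a vertex of the larger class. Then $n=(k+3)\delta+k+1$ and $\sigma_{k+3}=n-k-1$. Every spanning tree branches at each path vertex and in the smaller class of each bipartite block, so $\mathrm{br}\ge k+1$. The case $b=0$ is the example given in [2].

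**Remark 3.3.** For $k=1$ there are also highly connected extremal graphs. Take two copies of $K_{\delta,\delta+1}$ and any non-empty set of edges between their smaller classes. Then $\sigma_4=n-2$ and $\mathrm{br}\ge2$. Graphs of this shape need a separate argument (Lemma 4.6).

### 3.2. Graphs of arbitrary order

Our proof gives no explicit $n_0$, and Conjecture 2.1 remains open for $n<n_0(k)$. The next bound holds without any restriction on the order.

**Theorem 3.4.** *If $G$ is a connected graph of order $n$ and minimum degree $\delta\ge1$, then $\mathrm{br}(G)<\frac{2n}{\delta}-1$.*

The examples above have $\mathrm{br}\ge\frac{n+2}{\delta+1}-2$. The following weakening of Conjecture 2.1 is a natural next step.

**Conjecture 3.5.** *The factor 2 in Theorem 3.4 can be replaced by $1+o(1)$ as $\delta\to\infty$, uniformly in $n$.*

## 4. Proofs of the main results

We first prove Theorem 3.1. We split the graph into a few dense clusters and a small set of vertices of low degree, and bound the number of branch vertices needed inside each cluster. We then link the pieces by a small tree with few leaves. If the resulting count is tight, then apart from the graphs of Remark 3.3 every cluster hangs on a cutvertex, and we can count degrees exactly.

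### 4.1. Conventions and hamiltonicity

Suppose that the theorem fails for some $k$. Choose a counterexample $G=(V,E)$ of order $n$ for each $n$ in an infinite set, and fix a non-principal ultrafilter on this set. Vertices, sets and subgraphs depend on $n$, while constants do not. Statements are meant for almost all $n$, and limits, $o(\cdot)$ and $\Omega(\cdot)$ are taken along the ultrafilter. Thus bounded quantities have limits, and bounded integers are constant.

For $X,Y\subseteq V$ put
$$\lambda(X)=\lim\frac{|X|}n,\qquad \lambda(X,Y)=\lim\frac{|\{(x,y)\in X\times Y: xy\in E\}|}{n^2}.$$
The set $X$ is *small* if $\lambda(X)=0$, and *large* otherwise.

We use the usual *diagonal argument*. Suppose that for each $t=1,2,\dots$ we have a choice of objects whose finitely many parameters have limit $p_t$, and that $p_t\to p$. Then some choice has limit $p$. Indeed, for each $n$ use the largest $t\le n$ whose parameters at $n$ are within $1/t$ of $p_t$.

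**Theorem 4.1** (Kühn, Osthus, Treglown [7]). *For every $\eta>0$ there is $\tau>0$ such that the following holds for all $0<\nu\le\tau$ and all sufficiently large $q$. Let $D$ be a digraph of order $q$ with all indegrees and outdegrees at least $\eta q$. Suppose that for every vertex set $A$ with $\tau q<|A|<(1-\tau)q$, at least $|A|+\nu q$ vertices have at least $\nu q$ inneighbours in $A$. Then $D$ is hamiltonian.*

Letting $\nu\to0$ and applying the diagonal argument gives the form we need.

**Corollary 4.2.** *Let $D$ be a non-hamiltonian digraph on a large set $U$, with all indegrees and outdegrees $\Omega(n)$. Then there are $A,B\subseteq U$ with $0<\lambda(A)<\lambda(U)$ and $\lambda(B)\le\lambda(A)$, such that only $o(n^2)$ arcs go from $A$ to $U\setminus B$.*

Let $X,Y$ be disjoint sets with $\lambda(X)=\lambda(Y)>0$. The pair $(X,Y)$ is *full* if $\lambda(X,Y)=\lambda(X)\lambda(Y)$. It is *good* if $G[X,Y]$ has minimum degree $\Omega(n)$ and there are no $A\subseteq Y$, $B\subseteq X$ with
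$$0<\lambda(A)<\lambda(Y),\qquad \lambda(B)\le\lambda(A),\qquad \lambda(A,X\setminus B)=0.$$
A good pair remains good when a small set is deleted.

**Lemma 4.3.** *Let $(X,Y)$ be good.*

*(a) If $|X|=|Y|$, then $G[X,Y]$ is hamiltonian.*

*(b) $G[X,Y]$ is connected and has bounded diameter.*

*(c) Suppose that $u\notin X\cup Y$ has $\Omega(n)$ neighbours in a class that is at least as large as the other. Then $G[X,Y]$ has a path cover in which every path has an endvertex adjacent to $u$.*

*Proof.* (a) For a bijection $\pi:Y\to X$, let $D_\pi$ be the digraph on $Y$ with an arc $yy'$ whenever $y\ne y'$ and $y\pi(y')\in E$. By Corollary 4.2, every $D_\pi$ is hamiltonian. A hamiltonian cycle of any $D_\pi$ gives a perfect matching of $G[X,Y]$. If $\pi$ is now this matching, a hamiltonian cycle of $D_\pi$ gives one of $G[X,Y]$.

(b) By (a), some cycle misses only a small set, so the graph is connected. Its diameter is bounded because its minimum degree is $\Omega(n)$.

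(c) Take $\big||X|-|Y|\big|=o(n)$ neighbours of $u$ in the larger class as one-vertex paths. Apply (a) to the rest, and open the cycle at a neighbour of $u$. ∎

### 4.2. Clusters

For a constant $0<\varepsilon<\frac1{k+3}$, let $L$ be the set of vertices of degree at most $\varepsilon n$. The independence number $j$ of $G[L]$ is at most $k+2$. Fix $\varepsilon$ so that $j$ is least. Smaller values of $\varepsilon$ give the same $j$, so the diagonal argument yields an independent set $I\subseteq L$ of $j$ vertices of degree $o(n)$. As $L\subseteq I\cup N(I)$, the set $L$ is small.

Partition $V\setminus L$ into large sets $V_1,\dots,V_m$ with $\lambda(V_i,V_{i'})=0$ for $i\ne i'$. Counting degrees gives $\lambda(V_i)\ge\varepsilon$, so we may choose $m$ maximum. We call these sets *clusters*. The vertices with fewer than $\frac{\varepsilon n}{2m}$ neighbours in their own cluster form a small set. Move each of them to a cluster in which it has at least that many neighbours. With $\kappa=\frac{\varepsilon}{3m}$ and $K=\lceil 6/\kappa\rceil$, every cluster $W$ now has these properties.

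- **(C1)** $G[W]$ has minimum degree at least $\kappa n$.
- **(C2)** If $A\subseteq W$ and $W\setminus A$ are both large, then $\lambda(A,W\setminus A)>0$.
- **(C3)** If $Z$ is small, any two vertices of $G[W\setminus Z]$ are joined in it by a path of order at most $K$.

Here (C2) holds by the maximality of $m$. For (C3), the graph is connected by (C1) and (C2), and no vertex has more than three neighbours on a shortest path.

Call $W$ *$h$-coverable* if, for every small $Z$ and all distinct $x,y\in W\setminus Z$, the graph $G[W\setminus Z]$ has a spanning tree with at most $h$ branch vertices in which $x$ and $y$ are leaves.

A pair $(X,Y)$ of disjoint subsets of $W$ is *closed* if $\lambda(X,W\setminus Y)=0$. It is an *obstacle* if, in addition, $X$ is large and $\lambda(X)\ge\lambda(Y)$.

**Lemma 4.4.** *Let $Z$ be small, let $x,y\in W\setminus Z$ be distinct, and let $S\subseteq W\setminus(Z\cup\{x,y\})$ have bounded size. Suppose that there is no obstacle $(X,Y)$ with $X\cap N(S)=\emptyset$. Then $G[W\setminus Z]$ has a spanning tree in which $x,y$ are leaves and all branch vertices lie in $S$.*

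*Proof.* Suppose first that $S\neq\emptyset$. By repeated use of (C3), there is an $x$–$y$ path $P$ of bounded order in $G[W\setminus Z]$ containing $S$. Let $U=W\setminus(Z\cup V(P))$. Define a digraph $D$ on $U$ by taking every edge of $G[U]$ in both directions, and adding all arcs that start in the non-empty set $N(S)\cap U$. If $D$ has a hamiltonian cycle, delete its arcs that start in $N(S)$. What remains is a path cover of $G[U]$ in which every path ends in $N(S)$. Joining these ends to $S$ extends $P$ to the required tree.

If $S=\emptyset$, take the edges of $G[W\setminus Z]$ in both directions, and replace $x,y$ by one vertex with the outneighbours of $x$ and the inneighbours of $y$. A hamiltonian cycle of this digraph $D$ gives a hamiltonian $x$–$y$ path.

So assume that $D$ is not hamiltonian. Corollary 4.2 gives $A,B\subseteq W$ with $0<\lambda(A)<\lambda(W)$, $\lambda(B)\le\lambda(A)$ and $\lambda(A,W\setminus B)=0$. Because of the added arcs, $A\cap N(S)$ is small. Put $X=A\setminus(B\cup N(S))$ and $Y=B\setminus A$, so that $\lambda(X)\ge\lambda(Y)$.

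Since $X\subseteq A$ we have $\lambda(X,W\setminus B)=0$, and since $X\subseteq W\setminus B$ we have $\lambda(X,A)=0$. Thus $(X,Y)$ is closed. If $X$ were small, then $Y$ would be small and $\lambda(A,W\setminus A)=0$, contrary to (C2). So $(X,Y)$ is an obstacle, a contradiction. ∎

For a large set $X\subseteq W$, let $\rho(X)=\lambda(X,W)/\lambda(X)\ge\kappa$. The vertices of $X$ have average degree $(\rho(X)+o(1))n$ in $G$. Put $f(0)=1$, $f(1)=2$, and $f(g)=g+2\sqrt{g-1}$ for $g\ge2$.

**Lemma 4.5.** *Let $g\ge1$, and suppose that $W$ is not $(g-1)$-coverable. Then there is a large $X\subseteq W$ with $\lambda(X,X)=0$ and $f(g)\rho(X)\le\lambda(W)$. Moreover, $X$ can be chosen so that if $g\le2$ and equality holds, then $W$ contains $g$ disjoint full pairs whose classes have measure $\rho(X)$.*

*Proof.* Let $Z,x,y$ witness the assumption. By Lemma 4.4 there is an obstacle. Every obstacle $(X,Y)$ satisfies $\lambda(X,X)=0$ and $\rho(X)\le\lambda(Y)\le\lambda(X)$. This proves the case $g=1$, so let $g\ge2$.

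Choose a closed pair $(X_1,Y_1)$ with $\lambda(X_1)-\lambda(Y_1)$ maximum, then with $\lambda(X_1)$ maximum, and then with $\lambda(X_1,W)$ minimum. It exists by the diagonal argument, and it is an obstacle.

*Step 1: if $(X,Y)$ is an obstacle, then so is $(X\cap X_1,Y\cap Y_1)$.* Let $O=W\setminus(X_1\cup Y_1)$. The three pairs
$$(X_1\setminus Y,\ Y_1\setminus X),\qquad \big(X_1\cup(X\cap O),\ Y_1\cup(Y\cap O)\big),\qquad (X\cap X_1,\ Y\cap Y_1)$$
are closed. Comparing the first two with $(X_1,Y_1)$ gives
$$\lambda(X\cap Y_1)\le\lambda(Y\cap X_1),\qquad \lambda(X\cap O)\le\lambda(Y\cap O),$$
and the second inequality is strict if $X\cap O$ is large. As $\lambda(X)\ge\lambda(Y)$, we get $\lambda(X\cap X_1)\ge\lambda(Y\cap Y_1)$. It remains to show that $X\cap X_1$ is large.

Suppose that it is small. Then all these inequalities are equalities. After deleting small sets we have $X\subseteq Y_1$, $Y\subseteq X_1$ and $\lambda(X)=\lambda(Y)$. The pair $\big((X_1\setminus Y)\cup X,\ (Y_1\setminus X)\cup Y\big)$ is closed, so our third choice gives
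$$\lambda(Y,W)\le\lambda(X,W)=\lambda(X,Y).$$
Hence $\lambda(Y,W\setminus X)=0$, and $W\setminus(X\cup Y)$ is small by (C2). It follows that $\lambda(X_1)=\lambda(Y_1)=\lambda(W)/2$ and $\lambda(Y_1,Y_1)=0$. The argument also shows that *every* obstacle $(A,B)$ with $A\cap X_1$ small has $\lambda(A)=\lambda(W)/2$.

By (C1), we can change $X_1,Y_1$ on a small set to get a partition $W=X'\cup Y'$ in which every vertex has $\Omega(n)$ neighbours in the other class. The pair $(X',Y')$ is good, since sets $A,B$ violating the definition would form an obstacle with $A\cap X_1$ small and $\lambda(A)<\lambda(W)/2$.

By Lemma 4.3(b), $G[X',Y']-Z$ has an $x$–$y$ path of bounded order with inner vertices in both classes. Apply Lemma 4.3(c) to the remaining vertices, taking for $u$ an inner vertex of the path in the appropriate class. We get a spanning tree of $G[W\setminus Z]$ in which $x,y$ are leaves and only $u$ can be a branch vertex. This contradicts the choice of $Z,x,y$.

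*Step 2: choosing branch vertices.* For $t=1,\dots,g$, let $u_t\in W\setminus(Z\cup\{x,y\})$ have the most neighbours in $X_t$. If $t<g$, then Lemma 4.4 and Step 1 give an obstacle $(X_{t+1},Y_{t+1})$ with
$$X_{t+1}\subseteq X_1\setminus N(\{u_1,\dots,u_t\}),\qquad Y_{t+1}\subseteq Y_1.$$
Let $X$ be the set $X_t$ with least $\rho(X_t)$. Write $\rho=\rho(X)$, $\xi=\lambda(X_1)$, $\zeta=\lambda(Y_1)$ and $\Delta_t=\lambda(N(u_t)\cap X_t)$. Averaging over $Y_t$ gives $\Delta_t\ge\rho(X_t)\lambda(X_t)/\lambda(Y_t)\ge\rho$. The sets $N(u_t)\cap X_t$ are disjoint subsets of $X_1$, so
$$\xi\ge\rho\,\xi/\zeta+(g-1)\rho.$$
Equivalently, $(\xi-(g-1)\rho)(\zeta-\rho)\ge(g-1)\rho^2$, where both factors are positive. By the inequality of arithmetic and geometric means, $\lambda(W)\ge\xi+\zeta\ge f(g)\rho$.

Suppose that $g=2$ and equality holds, so $\xi=\zeta=2\rho$. We have
$$2\rho\ge\Delta_1+\lambda(X_2),\qquad \Delta_1\ge\rho(X_1)\ge\rho,\qquad \lambda(X_2)\ge\lambda(Y_2)\ge\rho(X_2)\ge\rho.$$
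All these are therefore equalities, and $(X_2,Y_2)$ is full. Moreover $\lambda(X_1,Y_1)=2\rho^2$, $\lambda(X_1,Y_2)\le\Delta_1\lambda(Y_2)=\rho^2$, and $\lambda(X_2,Y_1\setminus Y_2)=0$. Hence $(X_1\setminus X_2,\ Y_1\setminus Y_2)$ is full too. ∎

Since $\rho(X)\ge\kappa$, the lemma shows that there is a least $h_i$ for which $V_i$ is $h_i$-coverable. If $h_i\ge1$, let $U_i\subseteq V_i$ be the set given by the lemma for $g=h_i$. If $h_i=0$, let $U_i=V_i$. With $\rho_i=\rho(U_i)$ we have
$$f(h_i)\rho_i\le\lambda(V_i),\qquad \sum_i\lambda(V_i)=1.\tag{1}$$

Let $q_1,\dots,q_m$ be non-negative integers, with $q_i\le1$ whenever $h_i=0$. Pick $q_i$ vertices of each $U_i$ uniformly and independently at random. With probability $1-o(1)$, they form together with $I$ an independent set of size $j+\sum q_i$. The expected degree sum is $(\sum q_i\rho_i+o(1))n$. Since $\sigma_{k+3}(G)\ge n-k$, we conclude that
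$$j+\sum_i q_i\ge k+3\quad\Longrightarrow\quad\sum_i q_i\rho_i\ge1.\tag{2}$$

### 4.3. Two bipartite halves

**Lemma 4.6.** *If $k=1$ and $j=0$, then $G$ does not contain two disjoint full pairs $(A_1,B_1)$, $(A_2,B_2)$ whose four classes have measure $\frac14$.*

*Proof.* Suppose that it does, and let $\gamma=\min\{\frac\varepsilon5,\frac1{100}\}$. As $L=\emptyset$, every vertex has at least $\gamma n$ neighbours in one of the four classes. So $V$ has a partition into $X_1,Y_1,X_2,Y_2$, differing from $A_1,B_1,A_2,B_2$ by small sets, such that each vertex of $X_i$ has at least $\gamma n$ neighbours in $B_i$ and each vertex of $Y_i$ has at least $\gamma n$ neighbours in $A_i$. Exchanging names, assume that $s_i=|X_i|-|Y_i|\ge0$.

As long as possible, move a vertex of $X_1\cup X_2$ with at least $\gamma n$ neighbours in some $A_i$ to $Y_i$, provided that $s_1,s_2$ stay non-negative. Each move lowers $s_1+s_2=o(n)$ by 2, so the properties above persist.

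Put $W_i=X_i\cup Y_i$. The pairs $(X_i,Y_i)$ are full and good. By fullness, any two vertices of $G[X_i,Y_i]$ are joined by a path of length at most 4 that avoids any given $\gamma n/3$ other vertices. So we can choose $o(n)$ connecting paths greedily.

*(i) No vertex $u\in Y_{3-i}$ has $\gamma n$ or more neighbours in $A_i$.* Otherwise Lemma 4.3(c), applied to $(X_i,Y_i)$ and to $(X_{3-i},Y_{3-i}\setminus\{u\})$, gives $\mathrm{br}(G)\le1$.

Let $E_i$ be the set of edges with an end in $X_i$ and no end in $Y_i$.

*(ii) There is no matching $M\subseteq E_i$ of size $s_i$ with at most $s_{3-i}$ edges meeting $X_{3-i}$. In particular, $s_1,s_2\ge1$.*

Suppose that there is one, say for $i=2$. Let $M'$ consist of the edges of $M$ inside $X_2$, and let $F=M\setminus M'$. If $F\neq\emptyset$, let $v\in X_2$ be an end of an edge of $F$. If $F=\emptyset$, put into $F$ any one edge between $W_1$ and $W_2$, and let $v$ be its end in $W_2$. In this second case, if $v\in X_2$ and $s_2\ge1$, also delete one edge from $M'$, choosing the edge at $v$ if there is one. Now $F$ is a matching between $W_1$ and $W_2$ with at most $s_1+1$ ends in $X_1$.

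We first cover $W_2$ by disjoint paths starting at the ends of $F$. If $s_2=0$, Lemma 4.3(a) does this. Otherwise take the ends other than $v$ as one-vertex paths. Avoiding them, build a path of order $o(n)$ that starts at $v$, contains $M'$, otherwise lies in $G[X_2,Y_2]$, and ends in $X_2$. Together these paths use exactly $s_2$ more vertices of $X_2$ than of $Y_2$. By Lemma 4.3(a), the last path can be extended through the rest of $W_2$.

Choose $u\in Y_1$ not covered by $F$. Join it to the ends of $F$ in $W_1$ by paths of $G[X_1,Y_1]$ of length at most 4 that share only $u$. Counting $u$, these paths use at most $s_1$ more vertices of $X_1$ than of $Y_1$. So Lemma 4.3(c) attaches the rest of $W_1$ to $u$, and $\mathrm{br}(G)\le1$. This proves (ii).

Every vertex outside $Y_i$ has at most $2\gamma n$ neighbours in $X_i$. For $s_i=1$ this holds because $E_i=\emptyset$ by (ii). For $s_i\ge2$ it follows from (i) and the fact that no further move is possible.

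Assume that $s_1\ge s_2$. By (ii), the ends of a maximal matching in $E_2$ form a set $C_2$ that meets all edges of $E_2$ and has $|C_2|<2s_2$. Adding the ends of a maximal matching in $E_1\setminus E_2$ gives a set $C_1$ that meets all edges of $E_1\cup E_2$ and has $|C_1|<4s_1$.

An edge of $E_i$ at a vertex of $X_i\setminus C_1$ has its other end in $C_i\setminus Y_i$, so there are at most $8\gamma s_in$ such edges. Hence at most $16\gamma n<n/5$ vertices of $X_i\setminus C_1$ have $s_i/2$ or more neighbours outside $Y_i$. Choose two of the other vertices of $X_i\setminus C_1$. Their degree sum is less than $2|Y_i|+s_i=|W_i|$. The four vertices chosen for $i=1,2$ are independent and have degree sum at most $n-2$, a contradiction. ∎

### 4.4. Linking the clusters

A *skeleton* is a subtree of $G$ that contains $L$ and at least one edge inside each cluster. Choose a skeleton $T$ minimizing
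$$|V(T)|+(2K+2)\,\ell(T),$$
where $\ell(T)$ is the number of leaves.

The set $V(T)$ is small. Indeed, take $L$ and one edge from each cluster, and join one of these vertices to all the others by shortest paths. Each such path has at most $3/\varepsilon$ vertices outside $L$, so the union contains a skeleton of order $O(|L|+1)$.

- **(S1)** No skeleton of order at most $|V(T)|+2K+1$ has fewer than $\ell(T)$ leaves.
- **(S2)** If $\ell(T)\ge3$, then every skeleton of order at most $|V(T)|+2K$ with $\ell(T)$ leaves has independent leaves. In particular, at most $j$ of them lie in $L$.

Property (S1) is immediate. For (S2), add an edge between two leaves, and delete an edge $xx'$ of the resulting cycle at a branch vertex $x$. If $xx'$ lies inside a cluster, add a new pendant edge at $x'$ inside that cluster. Two leaves are lost and at most one is created, contrary to (S1).

If a leaf of $T$ lies in $V_i$, then its edge is the only edge of $T$ inside $V_i$, since otherwise we could delete the leaf. Writing $r=j+m$, we obtain $\ell(T)\le\max\{r,2\}$.

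For each $i$, choose an edge $xy$ of $T$ inside $V_i$. Replace it by a tree on $(V_i\setminus V(T))\cup\{x,y\}$ that has $x,y$ as leaves and at most $h_i$ branch vertices. The result is a spanning tree of $G$, so
$$k+1\le\mathrm{br}(G)\le\ell(T)-2+\sum_i h_i.\tag{3}$$

If $r=1$, then $j=0$ and $h_1\ge k+1$. By (2) and (1),
$$1\le(h_1+2)\rho_1\le f(h_1)\rho_1\le1.$$
Since $f(g)>g+2$ for $g\ge3$, we get $h_1=2$, $k=1$ and $\rho_1=\frac14$. The equality case of Lemma 4.5 now contradicts Lemma 4.6.

So $r\ge2$, and (3) gives $j+\sum(h_i+1)\ge k+3$. Apply (2) with $q_i=h_i+1$. Since $f(g)>g+1$ for $g\ge2$, every $h_i$ is 0 or 1, and equality holds in (1). If $j+\sum(h_i+1)>k+3$, then lowering $q_1$ by one contradicts (2). Therefore
$$h_i\in\{0,1\},\qquad r+\sum_i h_i=k+3,\qquad \ell(T)=r.\tag{4}$$

If $r=2$, then (4) forces $m=2$, $j=0$, $k=1$ and $h_1=h_2=1$. By (2) with $q_i=4$ we have $\rho_i\ge\frac14$, so $\rho_1=\rho_2=\frac14$. Again Lemmas 4.5 and 4.6 give a contradiction.

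Hence $r\ge3$. The tree $T$ has exactly $j$ leaves in $L$ and one leaf $z_i$ in each $V_i$. Let $a_i$ be the neighbour of $z_i$ in $T$. The edges $a_iz_i$ are the only edges of $T$ inside clusters.

**Lemma 4.7.** *Let $Q_i=(V_i\setminus V(T))\cup\{z_i\}$. If $v\in Q_i$ has a neighbour $w\notin Q_i\cup\{a_i\}$, then the neighbours of $a_i$ in $T$ are exactly $z_i$ and $w$.*

*Proof.* Using (C3), replace $a_iz_i$ by an $a_i$–$v$ path of order at most $K$ in $G[Q_i\cup\{a_i\}]$. If $w$ lies in some $Q_{i'}$, do the same for $w$. The resulting skeleton $T'$ has $r$ leaves, one of which is $v$. By (S2), $w$ is not a leaf of $T'$. So $w$ is a vertex of $T$ of degree at least 2. Let $x$ be the base of $z_i$ in $T$.

Suppose first that $w\neq x$ and $w$ is not on the leg of $z_i$. Let $xx'$ be the first edge of the $x$–$w$ path in $T$. Then $T''=T'+vw-xx'$ is a skeleton in which $v$ is not a leaf. By (S1), $x'$ must be a new leaf. Hence $x'\ne w$, and $w$ is a branch vertex of $T''$. The leg of $x'$ in $T''$ therefore lies on the $x'$–$w$ path of $T$, which has no edge inside a cluster. If this leg avoids $L$, deleting it contradicts (S1). Otherwise, shorten it until it ends in $L$. This gives $j+1$ leaves in $L$, contrary to (S2).

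So $w=x$ or $w$ is on the leg of $z_i$, and $a_i$ has degree 2 in $T$. Let $P$ be the part of the leg strictly between $w$ and $a_i$, and suppose that $P$ is non-empty. If $P$ avoids $L$, delete $P$, $a_i$ and $z_i$ from $T$, and add a path $wvv'$ with $v'\in Q_i$. This is a smaller skeleton with $r$ leaves, which is impossible. If $P$ meets $L$, let $w'$ be the end of $P$ next to $w$. In $T'+vw-ww'$, shorten the leg of $w'$ until it ends in $L$. Again we get $j+1$ leaves in $L$, contrary to (S2). Thus $P$ is empty. ∎

If $a_i$ is the only neighbour of $Q_i$ outside $Q_i$, put $R_i=Q_i$ and $c_i=a_i$. Otherwise take $v,w$ as in the lemma, and replace $wa_iz_i$ by a path $wvv'$ with $v'\in Q_i$. This is another optimal skeleton. Lemma 4.7 applied to it shows that all neighbours of $a_i$ lie in $Q_i\cup\{w\}$. In this case put $R_i=Q_i\cup\{a_i\}$ and $c_i=w$.

In both cases $G[R_i]$ is a component of $G-c_i$. By (C1), $V_i\setminus R_i\subseteq\{c_i\}$. No $c_i$ lies in a set $R_{i'}$, since then $V=R_i\cup R_{i'}$ and $r=2$.

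### 4.5. The exact count

The next lemma is about an arbitrary finite graph.

**Lemma 4.8.** *Let $H$ be connected, with $\mathrm{ml}(H)=\ell\ge3$ and $\mathrm{br}(H)=\ell-2$. Suppose that every independent set of $\ell+1$ vertices contains a cutvertex. Then the leaves of any spanning tree $F$ with $\ell$ leaves are independent and have degree sum at most $|V(H)|-\ell+2$.*

*Proof.* Every spanning tree with $\ell$ leaves has exactly $\ell-2$ branch vertices, all of degree 3. Its leaves are independent, as in the proof of Corollary 3.2.

Consider the pairs $(z,w)$ where $z$ is a leaf of $F$ and $zw\in E(H)$. Let $w^z$ be the neighbour of $w$ on the $w$–$z$ path in $F$. Put $F(z,w)=F-ww^z+zw$. By minimality, its leaves are those of $F$ with $z$ replaced by $w^z$. Call the pair *inner* if $w^z$ is on the leg of $z$, and *outer* otherwise. Map an inner pair to $w^z$ and an outer pair to $w$. It suffices to show that this map is injective and avoids the branch vertices of $F$.

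For an outer pair, we can detach the leg of $z$ from its base and attach it by the edge $zw$. This does not increase the number of leaves, and it raises the degree of $w$. So $w$ is not a branch vertex of $F$. Images of inner pairs lie on legs, and are distinct.

Suppose that an inner pair $(z,w)$ and an outer pair $(z',w^z)$ have the same image. Then $z'\neq z$, and $z',w^z$ are adjacent leaves of $F(z,w)$, which is impossible.

Finally, let $(z,w)$ and $(z',w)$ be distinct outer pairs. If $z$ and $z'$ have different bases, move both legs to $w$. This gives a spanning tree with at most $\ell$ leaves and a vertex of degree 4, which is impossible. If they have the same base, then $y=w^z=w^{z'}$ is a leaf of both $F(z,w)$ and $F(z',w)$, but not of $F$. So $y$ and the leaves of $F$ are $\ell+1$ independent vertices, none of them a cutvertex. This is also impossible. ∎

*Proof of Theorem 3.1.* Since $V_i$ is $h_i$-coverable, $G[R_i\cup\{c_i\}]$ has a spanning tree $T_i$ with at most $h_i$ branch vertices in which $c_i$ is a leaf. We mark $h_i+1$ independent vertices of $R_i$ as follows.

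If $h_i=0$, mark any vertex of $R_i$. Its degree is at most $|R_i|$.

Let $h_i=1$. No hamiltonian path of $G[R_i]$ starts at a neighbour of $c_i$. Otherwise $T_i$ could be taken to be a path, and (4) would give $\mathrm{br}(G)\le(r-2)+\sum h_{i'}-1=k$. In particular, $G[R_i]$ is not hamiltonian. Mark vertices $v,v'$ as in Claim 1.3, for a minimum path cover of $G[R_i]$. If the cover is a single path, neither of them is adjacent to $c_i$. Hence one of the following holds.

- *Type 1:* $d(v)+d(v')\le|R_i|-1$.
- *Type 2:* $d(v)+d(v')=|R_i|$, the cover has two paths, and both $v$ and $v'$ are adjacent to $c_i$.

Let there be $t_1$ clusters of type 1 and $t_2$ of type 2. Form $H$ from $G$ by replacing each $R_i$ with $p_i$ pendant vertices at $c_i$, where $p_i=2$ for type 2 and $p_i=1$ otherwise. The skeleton $T$ shows that $\mathrm{ml}(H)\le r+t_2$.

In a spanning tree of $H$, we can replace the pendant vertices of a type 2 cluster by its two paths, and every other new pendant edge by $T_i$. So $\mathrm{br}(G)\le\mathrm{br}(H)+t_1$. By (4),
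$$k+1\le\mathrm{br}(H)+t_1\le\mathrm{ml}(H)-2+t_1\le r+t_1+t_2-2=k+1.$$
Thus $\mathrm{ml}(H)=\ell:=r+t_2$ and $\mathrm{br}(H)=\ell-2$.

Each $c_i$ is a cutvertex of $H$. Every other vertex of $H$ lies in $L$ or is one of the $m+t_2$ new vertices. So an independent set without cutvertices has size at most $j+m+t_2=\ell$, and Lemma 4.8 applies. It gives $\ell$ independent vertices with degree sum at most $|V(H)|-\ell+2$. They include all the new vertices and no $c_i$.

Replace the new vertices by the marked ones. We obtain $\ell+t_1=k+3$ independent vertices of $G$, with degree sum at most
$$|V(H)|-\ell+2+\sum_i(|R_i|-p_i)-t_1=n-k-1.$$
This contradicts $\sigma_{k+3}(G)\ge n-k$. ∎

### 4.6. The bound for arbitrary order

*Proof of Theorem 3.4.* We partition $V(G)$ into a sequence of stars. The first consists of a vertex and all its neighbours. While some vertex is uncovered, choose an uncovered vertex $v$ with a covered neighbour. Call its covered neighbours its *options*, and let $q(v)\ge1$ be their number. If $q(v)\ge\delta/2$, the next star is $v$ alone. Otherwise it consists of the centre $v$ and all its uncovered neighbours.

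In the first case $1/q(v)\le2/\delta$. In the second case, with $q=q(v)$, the star has at least $\delta-q+1$ vertices, and
$$1+\frac1q\le\frac{2(\delta-q+1)}{\delta},$$
since this is equivalent to $(q-1)(\delta-2q)\ge0$. The first star has more than $\delta$ vertices. So if $s$ stars have more than one vertex, then
$$s+\sum_v\frac1{q(v)}<\frac{2n}{\delta}-1,\tag{5}$$
where the sum is over all centres except the first.

Joining each of these centres to one of its options gives a spanning tree. Give $v$ the weight $1/q(v)$. As long as some vertex $x$ is an option of unjoined centres of total weight more than 1, join all of them to $x$. This happens at most $\sum_v1/q(v)$ times.

Now let each unjoined centre send its weight to each of its options. Each such centre sends 1 in total, and each vertex receives at most 1. By Hall's theorem, these centres can be joined to distinct options. Every branch vertex of the resulting tree is the centre of one of the $s$ stars or one of the vertices $x$. The theorem follows from (5). ∎
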